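\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title[Optimal eigenvalue control]{Optimal bi-Lipschitz control of the eigenvalues of a Finsler--Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $n\geq 2$ and $C>1$, the best constant by which the Finsler--Laplace spectra of two $C$-bi-Lipschitz Finsler metrics on an $n$-manifold can be compared. Unlike the constant of Barthelm\'e and Colbois, it does not involve the quasireversibility constants. It is at most $C^{4n-2}$, and this exponent cannot be lowered. We also show that the supremum of a normalized eigenvalue on a surface grows linearly with the quasireversibility constant, and we disprove a conjecture of Barthelm\'e on the spectrum of the symmetrized metric.
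\end{abstract}

\maketitle

\section{Introduction}

Among the extensions of the Laplace--Beltrami operator to Finsler manifolds, the one constructed by Barthelm\'e \cite{Ba13}, on a suggestion of Bourguignon and Foulon, is linear, elliptic and symmetric for the Holmes--Thompson volume. On a closed connected manifold it has a discrete spectrum $0=\lambda_0(F)<\lambda_1(F)\leq\lambda_2(F)\leq\cdots$. This article is about the way in which these numbers depend on the metric $F$.

Say that $F$ and $F_0$ are \emph{$C$-bi-Lipschitz} if $C^{-1}F_0\leq F\leq CF_0$. For two such Riemannian metrics, the energies and the volume elements each differ by a factor of at most $C^n$, so the eigenvalues differ by a factor of at most $C^{2n}$. Dodziuk \cite{Do} proved a comparison of this kind for differential forms as well. The Finsler case is harder, because the energy contains vertical derivatives of the metric. Barthelm\'e and Colbois \cite{BC} nevertheless obtained
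\[
 C^{-K}\leq \frac{\lambda_k(F)}{\lambda_k(F_0)}\leq C^{K},
\]
where $K$ depends on $n$, on $C$, and on the quasireversibility constants of both metrics. They compare each metric with its Binet--Legendre metric \cite{MT}. As a result, their bound does not tend to $1$ with $C$, and it blows up for very non-reversible metrics. The case where the metric is close to a Riemannian one was studied afterwards in \cite{BCCV}, through the continuity of the Legendre transform, and Barthelm\'e \cite{Ba17} showed that adding a $1$-form to a reversible metric raises the spectrum. We know of no improvement of the general estimate.

Our main result gives the exact constant. For $0<z\leq1$, set
\begin{equation}\label{eq_rho}
 \rho_2(z)=\frac{e^{z-1}}{z},\qquad
 \rho_n(z)=\frac1z\left(\frac{2+(n-2)z}{n}\right)^{\frac{n}{n-2}}\quad(n\geq3).
\end{equation}
Each $\rho_n$ is a decreasing bijection from $(0,1]$ to $[1,\infty)$. Define
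\begin{equation}\label{eq_Lambda}
 \Phi_n(D)=\frac{1}{z(2-z)}\ \text{ where }\rho_n(z)=D,
 \qquad \Lambda_n(C)=C^{2n-2}\,\Phi_n(C^2).
\end{equation}

\begin{thmintro}\label{thmA}
Let $F$ and $F_0$ be $C$-bi-Lipschitz Finsler metrics on a closed connected manifold of dimension $n\geq2$. For every $k\geq1$,
\[
 \Lambda_n(C)^{-1}\leq\frac{\lambda_k(F)}{\lambda_k(F_0)}\leq\Lambda_n(C).
\]
Moreover $\Lambda_n(C)\leq\min\{C^{4n-2},\,c_nC^{2n}\}$, where $c_2=e/2$ and $c_n=\frac12(n/2)^{n/(n-2)}$ for $n\geq3$.
\end{thmintro}

\begin{thmintro}\label{thmB}
Fix any closed connected manifold $M$ of dimension $n\geq2$, any $k\geq1$ and any $C>1$. The supremum of $\lambda_k(F)/\lambda_k(F_0)$ over the pairs of $C$-bi-Lipschitz smooth reversible Finsler metrics on $M$ is equal to $\Lambda_n(C)$.
\end{thmintro}

Thus reversibility plays no role in the problem. For large $C$, the Riemannian bound is exceeded only by a factor tending to $c_n$. Near $C=1$, on the other hand, the best exponent is $4n-2$, against $2n$ in the Riemannian bound.

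The proof uses no intermediate Riemannian metric. We write the energy in terms of the dual unit balls and cut these into half-planes. This leaves an inequality for convex functions of one variable, which follows from an exact identity. The identity is a calibration, in the classical manner of the calculus of variations, and it also provides the extremal pair.

The same expression of the energy settles two other questions. It is shown in \cite{BC} that $\lambda_k\cdot\vol$ is bounded on a surface in terms of the topology, of $k$ and of the quasireversibility constant, and that some dependence on this constant is needed. We find the true dependence. Let $\mu_k(\Sigma)$ be the supremum of $\lambda_k\cdot\vol$ over the Riemannian metrics on $\Sigma$, and let $\mu_k(\Sigma,\kappa)$ be its supremum over the Finsler metrics whose quasireversibility constant is at most $\kappa$.

\begin{thmintro}\label{thmC}
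For each $\kappa\geq1$ there is a number $m(\kappa)$ such that, for every closed connected surface $\Sigma$ and every $k\geq1$,
\[
 \mu_k(\Sigma,\kappa)=\frac{m(\kappa)}{\pi}\,\mu_k(\Sigma),
 \qquad\text{and}\qquad
 \frac{(1+\kappa)^2}{\kappa}\leq m(\kappa)\leq2(1+\kappa).
\]
In particular, the supremum over reversible metrics is exactly $\frac4\pi\mu_k(\Sigma)$.
\end{thmintro}

With Korevaar's theorem \cite{Ko}, this gives $\lambda_k\cdot\vol\leq c\,\kappa(1+\delta)k$ on an orientable surface of genus $\delta$, where $c$ is universal. On the sphere, $\mu_k(\Sp^2)=8\pi k$ by \cite{He,KNPP}, so the optimal bound for reversible Finsler metrics is $32k$. The equality $m(1)=4$ is the planar case of a volume inequality of Lutwak, Yang and Zhang \cite{LYZ}. For $\kappa>1$, we determine $m(\kappa)$ only up to a factor smaller than $2$.

Lastly, Barthelm\'e conjectured in the introduction of \cite{Ba17} that the spectrum of $F$ always lies above that of its symmetrization $\bar F(x,v)=\frac12(F(x,v)+F(x,-v))$. The construction behind Theorem \ref{thmB} shows that this is false.

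\begin{thmintro}\label{thmD}
On every closed connected manifold of dimension $n\geq2$, and for every $k\geq1$, there is a smooth Finsler metric $F$ with $\lambda_k(F)<\lambda_k(\bar F)$.
\end{thmintro}

\subsection*{Structure of this paper}
Section \ref{sec_def} fixes the notation and rewrites the energy on the cotangent bundle. Section \ref{sec_energy} contains the comparison of energies (Theorem \ref{thm_energy}), from which Theorem \ref{thmA} follows. In Section \ref{sec_app} we discuss the continuity of the spectrum and prove Theorem \ref{thmC}. The examples that give Theorems \ref{thmB} and \ref{thmD} are built in Section \ref{sec_examples}.

\section{Definitions}\label{sec_def}

Throughout, $M$ is a closed connected manifold of dimension $n\geq2$, and $\omega_n$ is the volume of the Euclidean unit ball. A \emph{gauge} on a vector space is a convex, positively $1$-homogeneous function which is positive away from $0$. A \emph{Finsler metric} is a function $F$ on $TM$, smooth off the zero section, which is a gauge on each fiber and whose square has positive definite vertical Hessian. Its \emph{quasireversibility constant} is the least $\kappa$ such that $F(x,-v)\leq\kappa F(x,v)$ on $TM$, and $F$ is \emph{reversible} when $\kappa=1$.

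\subsection{Energy and spectrum}
Let $\pi\colon HM\to M$ be the bundle of tangent half-lines, $A$ the Hilbert form of $F$, and $X$ the generator of the geodesic flow. The Holmes--Thompson measure $v_F$ is the image under $\pi$ of $|A\wedge dA^{n-1}|/(n!\,\omega_n)$, and $\vol$ denotes its total mass. The energy of $f\in H^1(M)$ is
\[
 E^F(f)=\frac{n}{n!\,\omega_n}\int_{HM}(L_X\pi^*f)^2\,|A\wedge dA^{n-1}|.
\]
The Finsler--Laplacian is the operator associated with $E^F$ on $L^2(v_F)$, and its eigenvalues are given by the Min-Max principle \cite{Ba13}:
\begin{equation}\label{eq_minmax}
 \lambda_k(F)=\inf_{\substack{W\subset H^1(M)\\ \dim W=k+1}}\ \sup_{f\in W\smallsetminus\{0\}}\ \frac{E^F(f)}{\int_Mf^2\,dv_F}.
\end{equation}
In \cite{BC} both the energy and the volume carry an extra factor $(n-1)!$, which does not affect the spectrum.

\subsection{Dual metrics and their quadratic forms}
The dual metric is $F^*(x,\xi)=\max\{\xi(v)\mid F(x,v)\leq1\}$. Duality is an involution which preserves smoothness and strong convexity, and $F\leq CF_0$ is equivalent to $F_0^*\leq CF^*$. Bi-Lipschitz constants and quasireversibility constants can therefore be read on the dual metrics.

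For a gauge $N$ on $\R^n$, let $K_N=\{N\leq1\}$, let $V_N$ be the volume of $K_N$, and set
\[
 Q_N(p)=n\int_{K_N}\bigl(d_\xi N(p)\bigr)^2\,d\xi,\qquad p\in\R^n.
\]
This quadratic form is positive definite: if $Q_N(p)=0$, then $N$ is constant in the direction $p$, so $p=0$. For the Euclidean norm, it is $\omega_n|p|^2$. Both $V_N$ and $Q_N$ are continuous in $N$, because the gradients of a converging sequence of gauges are bounded and converge almost everywhere. For $L\in\mathrm{GL}_n(\R)$,
\begin{equation}\label{eq_linear}
 V_{N\circ L}=|\det L|^{-1}V_N,\qquad Q_{N\circ L}(p)=|\det L|^{-1}Q_N(Lp).
\end{equation}
In particular, $Q_{cN}=c^{2-n}Q_N$ for $c>0$.

\begin{lem}\label{lem_dual}
In canonical coordinates $(x,\xi)$ on $T^*M$, and with $N_x=F^*(x,\cdot)$,
\begin{equation}\label{eq_dual}
 dv_F=\frac{V_{N_x}}{\omega_n}\,dx,\qquad E^F(f)=\frac1{\omega_n}\int_MQ_{N_x}(d_xf)\,dx.
\end{equation}
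\end{lem}

\begin{proof}
The Legendre transform identifies $HM$ with $\{F^*=1\}$, and $A$ with the restriction of the Liouville form $\vartheta$ (this is due to Foulon, see \cite[Section 2.2]{BC}). At a point $\xi$ of $\{F^*=1\}$, the vector $d\pi(X)$ is the $F$-unit vector on which $\xi$ equals $1$, namely $d_\xi N_x$. So $L_X\pi^*f=d_\xi N_x(d_xf)$.

Off the zero section we have $\vartheta=sA$ with $s=F^*$, hence $d\vartheta^n=ns^{n-1}ds\wedge A\wedge dA^{n-1}$. Every function $\varphi$ which is $0$-homogeneous in $\xi$ thus satisfies
\[
 \int_{HM}\varphi\,|A\wedge dA^{n-1}|=\int_{\{F^*\leq1\}}\varphi\,|d\vartheta^n|=n!\int_M\int_{K_{N_x}}\varphi\,d\xi\,dx.
\]
Both formulas follow.
\end{proof}

We need two other expressions of $Q_N$. Let $\nu$ be the outer unit normal of $\partial K_N$. There we have $\nabla N=\nu/\langle\xi,\nu\rangle$ almost everywhere, and integration along the rays gives
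\begin{equation}\label{eq_boundary}
 Q_N(p)=\int_{\partial K_N}\frac{\langle\nu,p\rangle^2}{\langle\xi,\nu\rangle}\,d\mathcal H^{n-1}(\xi).
\end{equation}
So the unit ball of the symbol $Q_N/V_N$ is the ellipsoid $\Gamma_{-2}K_N$ introduced in \cite{LYZ}.

Next, write $\xi=s(\theta,t)$ with $s>0$, $\theta\in\Sp^{n-2}$ and $t\in\R$. Then $d\xi=s^{n-1}ds\,d\theta\,dt$, where $d\theta$ is the counting measure if $n=2$. Integrating in $s$ from $0$ to $1/N(\theta,t)$, we get
\begin{equation}\label{eq_slices}
 Q_N(e_n)=\int_{\Sp^{n-2}}J\bigl(N(\theta,\cdot)\bigr)\,d\theta,
 \qquad\text{where}\quad J(g)=\int_\R\frac{g'(t)^2}{g(t)^n}\,dt.
\end{equation}

\subsection{Rough co-metrics}
The formulas \eqref{eq_dual} require very little regularity, and our examples are easier to describe if we take advantage of this.

\begin{defin}\label{def_rough}
A \emph{rough co-metric} is a function $N$ on $T^*M$ which is a gauge $N_x$ on each fiber, is continuous above an open subset of $M$ of full measure, and satisfies $c^{-1}|\xi|\leq N(x,\xi)\leq c|\xi|$ for some constant $c$, where $|\cdot|$ is a fixed Riemannian norm.
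\end{defin}

We define $v_N$, $E^N$ and $\lambda_k(N)$ by \eqref{eq_dual} and \eqref{eq_minmax}. By \eqref{eq_linear}, they do not depend on the coordinates. The gauges lying between $c^{-1}|\cdot|$ and $c|\cdot|$ form a compact set, so $v_N$ and $E^N$ are comparable to their Riemannian counterparts. The $\lambda_k(N)$ are therefore eigenvalues, with an orthonormal basis of eigenfunctions in $H^1(M)$, and $\lambda_k(N)>0$ for $k\geq1$.

\section{Optimal bi-Lipschitz control of the energy}\label{sec_energy}

In this section we establish the following estimate.

\begin{thm}\label{thm_energy}
Let $N$ and $N_0$ be rough co-metrics with $C^{-1}N_0\leq N\leq CN_0$. For all $f\in H^1(M)$,
\[
 E^N(f)\leq C^{n-2}\,\Phi_n(C^2)\,E^{N_0}(f).
\]
\end{thm}

Under the same hypothesis, $K_N\supset C^{-1}K_{N_0}$ in each fiber, so $v_N\geq C^{-n}v_{N_0}$. The Min-Max principle, together with the symmetry between $N$ and $N_0$, then yields:

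\begin{cor}\label{cor_spectrum}
If $C^{-1}N_0\leq N\leq CN_0$, then $\Lambda_n(C)^{-1}\leq\lambda_k(N)/\lambda_k(N_0)\leq\Lambda_n(C)$ for all $k\geq1$.
\end{cor}

Theorem \ref{thmA} follows from this corollary, applied to $F^*$ and $F_0^*$, and from the next lemma. From now on $a=(n-2)/2$. Differentiating \eqref{eq_rho} gives, for all $n\geq2$,
\begin{equation}\label{eq_rho_prime}
 \frac{\rho_n'(z)}{\rho_n(z)}=-\frac{1-z}{z(1+az)}.
\end{equation}

\begin{lem}\label{lem_Phi}
For $D\geq1$, we have $D\leq\Phi_n(D)\leq\min\{D^n,c_nD\}$. Moreover, $\log\Phi_n(D)/\log D\to n$ as $D\to1$, and $\Phi_n(D)/D\to c_n$ as $D\to\infty$.
\end{lem}

\begin{proof}
We have $\Phi_n(1)=1$. For $D=\rho_n(z)>1$, Equation \eqref{eq_rho_prime} gives
\[
 \frac{d\log\Phi_n}{d\log D}=\frac{2(1-z)}{z(2-z)}\cdot\frac{z(1+az)}{1-z}=\frac{2+(n-2)z}{2-z}.
\]
This lies between $1$ and $n$, and tends to $n$ as $z\to1$. In particular $\Phi_n(D)/D=\bigl((2-z)z\rho_n(z)\bigr)^{-1}$ increases with $D$. Its limit as $z\to0$ is $c_n$.
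\end{proof}

In view of \eqref{eq_slices}, the heart of the matter is an inequality in one variable.

\begin{prop}\label{prop_1D}
Let $D>1$ and let $g,G\colon\R\to(0,\infty)$ be Lipschitz functions with $g\leq G\leq Dg$. Suppose that $G$ is convex and tends to $+\infty$ at $\pm\infty$. Then
\[
 J(G)\leq\Phi_n(D)\,J(g).
\]
\end{prop}

\begin{proof}
Both integrals are finite, since $g$ and $G$ grow at least linearly.

For $r\in[1,D]$, define $z(r)$ by $\rho_n(z(r))=D/r$. The function $z$ is continuous, and it increases from $z_0=\rho_n^{-1}(D)$ to $1$. By \eqref{eq_rho_prime}, it satisfies $rz'=z(1+az)/(1-z)$ on $[1,D)$. Put
\[
 \phi=z_0(2-z_0)=\frac1{\Phi_n(D)},\qquad b(r)=r^{n-2}z(r)\bigl(2-z(r)\bigr)-\phi.
\]
Then $b(1)=0$ and, on $[1,D)$,
\begin{equation}\label{eq_b}
 rb'(r)=r^{n-2}\bigl[(n-2)z(2-z)+2z(1+az)\bigr]=2(n-1)\,r^{n-2}z.
\end{equation}
The right-hand side is positive and continuous on $[1,D]$. Hence $b$ is nonnegative and of class $C^1$ on $[1,D]$, and \eqref{eq_b} holds on the closed interval.

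Now let $r=G/g$, which takes its values in $[1,D]$. Write $z$ for $z(r(t))$, and set
\[
 u=\frac{G'}{G},\qquad v=\frac{g'}{g},\qquad \psi=\frac{b(r)}{n-1}\,G^{1-n}.
\]
The function $\psi$ is nonnegative, locally Lipschitz, and tends to $0$ at $\pm\infty$. Since $r'=r(u-v)$, Equation \eqref{eq_b} gives, almost everywhere,
\[
 \psi'=G^{1-n}\bigl[2r^{n-2}z(u-v)-b(r)u\bigr].
\]
We multiply by $G'=Gu$, replace $b$ by its value, and use $G^{2-n}r^{n-2}=g^{2-n}$:
\begin{align*}
 G'\psi'&=g^{2-n}\bigl(z^2u^2-2zuv\bigr)+\phi\,G^{2-n}u^2\\
 &=g^{2-n}(v-zu)^2-\frac{g'^2}{g^n}+\phi\,\frac{G'^2}{G^n}.
\end{align*}
As $G'$ is bounded and nondecreasing, $dG'$ is a finite nonnegative measure, and integration by parts gives $\int G'\psi'\,dt=-\int\psi\,dG'$. We arrive at the identity
\begin{equation}\label{eq_identity}
 J(g)-\phi\,J(G)=\int_\R g^{2-n}(v-zu)^2\,dt+\int_\R\psi\,dG',
\end{equation}
whose right-hand side is nonnegative.
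\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_energy}]
We may assume $C>1$. We work in a single fiber, where $N_0\leq CN\leq C^2N_0$. For each $\theta\in\Sp^{n-2}$, Proposition \ref{prop_1D} applies to $g=N_0(\theta,\cdot)$ and $G=CN(\theta,\cdot)$, with $D=C^2$. By \eqref{eq_slices}, we obtain $Q_{CN}(e_n)\leq\Phi_n(C^2)Q_{N_0}(e_n)$. By \eqref{eq_linear}, we can replace $e_n$ with any other vector. Therefore
\begin{equation}\label{eq_pointwise}
 Q_N=C^{n-2}Q_{CN}\leq C^{n-2}\,\Phi_n(C^2)\,Q_{N_0},
\end{equation}
and it remains to integrate over $M$.
\end{proof}

\begin{rem}
Inequality \eqref{eq_pointwise} is pointwise. So the constant $\Lambda_n(C)$ also compares the symbols, the Dirichlet and Neumann min-max values on manifolds with boundary, and the bottoms of the spectra on non-compact manifolds. In the last case, the quasireversibility constants are allowed to be infinite.
\end{rem}

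\section{Applications}\label{sec_app}

\subsection{Continuity of the spectrum}
A first consequence of Theorem \ref{thmA} is that the spectrum is Lipschitz for the $C^0$ distance between metrics, uniformly in $k\geq1$:
\[
 \bigl|\log\lambda_k(F)-\log\lambda_k(F_0)\bigr|\leq(4n-2)\,\sup_{HM}\bigl|\log(F/F_0)\bigr|.
\]
By Theorem \ref{thmB} and Lemma \ref{lem_Phi}, the constant $4n-2$ is the best one, for each $M$ and each $k$.

To pass from rough examples to smooth ones, we use a weaker convergence. Write $N_j\to N$ if the $N_j$ satisfy Definition \ref{def_rough} with a common constant $c$ and if $N_j(x,\cdot)\to N(x,\cdot)$ for almost every $x$. The arguments in the following lemma are standard.

\begin{lem}\label{lem_approx}
\begin{enumerate}
\item If $N_j\to N$, then $v_{N_j}(M)\to v_N(M)$ and $\lambda_k(N_j)\to\lambda_k(N)$ for every $k$.
\item One can associate with each rough co-metric $N$ a sequence $N^{(j)}\to N$ of duals of smooth Finsler metrics, in a way that preserves all inequalities of the form $N\leq CN_0$ or $N(x,-\xi)\leq\kappa N(x,\xi)$, where $C,\kappa\geq1$.
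\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a Riemannian metric $h$. Write $E^{N_j}(f)=\int|B_j\,df|^2dv_h$ and $v_{N_j}=w_jv_h$, with $B_j$ symmetric and positive. The $B_j$, the $w_j$ and their inverses are uniformly bounded, and $B_j$, $w_j$ converge almost everywhere to the corresponding objects $B$, $w$ for $N$. Dominated convergence gives the convergence of the volumes. Applied on a fixed subspace $W$ in \eqref{eq_minmax}, it also gives $\limsup\lambda_k(N_j)\leq\lambda_k(N)$.

Now pass to a subsequence along which $\lambda_k(N_j)$ tends to its lower limit $\ell$. The first $k+1$ orthonormal eigenfunctions $f_{j,0},\dots,f_{j,k}$ of $N_j$ are bounded in $H^1$. After a further extraction they converge, weakly in $H^1$ and strongly in $L^2$, to functions $f_0,\dots,f_k$ which are orthonormal for $v_N$. For $y\in\R^{k+1}$, the forms $B_j\,d(\sum y_if_{j,i})$ converge weakly in $L^2$ to $B\,d(\sum y_if_i)$. Hence $E^N(\sum y_if_i)\leq\ell\sum y_i^2$, and $\lambda_k(N)\leq\ell$.

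(2) Take a partition of unity $(\chi_\alpha)$ subordinate to a finite atlas. Let $\varphi_j$ be smooth probability densities on $\R^n\times\mathrm{GL}_n(\R)$ whose compact supports shrink to $(0,\mathrm{Id})$. For large $j$, set
\[
 N^{(j)}(x,\xi)=\frac{|\xi|}{j}+\sum_\alpha\chi_\alpha(x)\iint N(x+y,L\xi)\,\varphi_j(y,L)\,dy\,dL,
\]
each integral being computed in its own chart. Near a nonzero covector we can write $\xi=P(\xi)e_1$ with $P(\xi)$ invertible and smooth in $\xi$. The substitution $(y,L)\mapsto(x+y,LP(\xi))$ then shows that $N^{(j)}$ is smooth off the zero section. The integrals are gauges in $\xi$, and the term $|\xi|/j$ makes $N^{(j)}$ strongly convex. We have convergence above the open set where $N$ is continuous, with uniform bounds. The stated inequalities are preserved term by term.
\end{proof}

\subsection{Optimal growth of the eigenvalues on surfaces}
When $n=2$, Equation \eqref{eq_linear} shows that $\det Q_{\cN\circ L}=\det Q_\cN$ for every gauge $\cN$. Define
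\[
 m(\kappa)=\sup\bigl\{\sqrt{\det Q_\cN}\ \big|\ \cN\text{ is a gauge on }\R^2\text{ and }\cN(-\xi)\leq\kappa\,\cN(\xi)\text{ for all }\xi\bigr\}.
\]

\begin{lem}\label{lem_m}
We have $(1+\kappa)^2/\kappa\leq m(\kappa)\leq2(1+\kappa)$.
\end{lem}

\begin{proof}
The gauge of the square $[-1,\kappa]^2$ is admissible, and \eqref{eq_boundary} gives $Q(p)=(1+\kappa)(1+\kappa^{-1})|p|^2$. This proves the lower bound.

For the upper bound, choose two points of $K_\cN$ whose determinant has maximal absolute value. By linear invariance, we may assume that they are $e_1$ and $e_2$. Then $K_\cN\subset[-1,1]^2$, $\cN(e_i)\leq1$ and $\cN(-e_i)\leq\kappa$. Each of the two convex functions $G=\cN(\pm1,\cdot)$ thus satisfies $G\geq1$ and $-\kappa\leq G'\leq1$. Splitting the integral at a minimum point $t_0$ of $G$, we find
\[
 J(G)\leq\kappa\int_{-\infty}^{t_0}\frac{-G'}{G^2}\,dt+\int_{t_0}^{\infty}\frac{G'}{G^2}\,dt=\frac{1+\kappa}{G(t_0)}\leq1+\kappa.
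\]
By \eqref{eq_slices}, $Q_\cN(e_2)\leq2(1+\kappa)$, and the same holds for $e_1$. Finally, $\det Q_\cN\leq Q_\cN(e_1)Q_\cN(e_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $F$ have quasireversibility constant at most $\kappa$, and let $N=F^*$. Consider the smooth Riemannian metric $h$ whose dual is
\[
 |p|_h^2=\frac{\pi}{V_{N_x}}\cdot\frac{Q_{N_x}(p)}{\sqrt{\det Q_{N_x}}}.
\]
Its area element is $\pi^{-1}V_{N_x}dx=dv_F$, and
\[
 E^F(f)=\int_\Sigma\frac{\sqrt{\det Q_{N_x}}}{\pi}\,|df|_h^2\,dv_h\leq\frac{m(\kappa)}\pi\int_\Sigma|df|_h^2\,dv_h.
\]
By the Min-Max principle, $\mu_k(\Sigma,\kappa)\leq\pi^{-1}m(\kappa)\mu_k(\Sigma)$.

Conversely, let $h$ be any Riemannian metric and let $\cN$ be an admissible gauge. After a linear change of variables, $Q_\cN(p)=q|p|^2$ with $q=\sqrt{\det Q_\cN}$. Choose an $h$-orthonormal coframe which is continuous inside each face of a smooth triangulation, and let $N$ be the rough co-metric given by $\cN$ in this coframe. Its energy is $q/\pi$ times that of $h$, and $v_N$ is a constant multiple of $v_h$. Therefore
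\[
 \lambda_k(N)\,v_N(\Sigma)=\frac q\pi\,\lambda_k(h)\,v_h(\Sigma).
\]
By Lemma \ref{lem_approx}, the left-hand side is at most $\mu_k(\Sigma,\kappa)$. We take the supremum over $h$ and $\cN$, and conclude with Lemma \ref{lem_m}.
\end{proof}

\section{Examples of extremal metrics}\label{sec_examples}

We first exhibit two gauges for which \eqref{eq_pointwise} is an equality in one direction. We then place them on thin necks, so that the energy of the first eigenfunctions is concentrated on the necks and points in that direction, while their mass lies elsewhere.

\subsection{An extremal pair of gauges}
Points of $\R^n=\R^{n-1}\times\R$ are written $(\eta,\tau)$.

\begin{prop}\label{prop_extremal}
Let $D>1$ and $\cN(\eta,\tau)=\max\{|\eta|,|\tau|\}$. There is a gauge $\cN_0$, depending only on $|\eta|$ and $|\tau|$, such that
\[
 \cN_0\leq\cN\leq D\cN_0\qquad\text{and}\qquad Q_\cN(e_n)=\Phi_n(D)\,Q_{\cN_0}(e_n).
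\]
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition \ref{prop_1D}, with $G(t)=\max\{1,|t|\}$. Let $\zeta$ solve
\[
 t\zeta'=\zeta(1+a\zeta),\qquad\zeta(1)=z_0.
\]
Since $\zeta(t)\geq z_0t$, this solution reaches $1$ at some time $t_1>1$. We set $\zeta=1$ on $[t_1,\infty)$. Define an even continuous function $g$ by
\[
 g(t)=1\quad(0\leq t\leq1),\qquad g(t)=\frac{t\,\rho_n(\zeta(t))}{D}\quad(t\geq1).
\]
For $t\geq1$, we have $r=G/g=D/\rho_n(\zeta)\in[1,D]$, and so $z(r)=\zeta$. By \eqref{eq_rho_prime}, $tg'/g=\zeta$ for all $t>1$.

This last equation says that $v=zu$ on $(1,\infty)$. The same is true on $(-\infty,-1)$ by symmetry, and on $(-1,1)$ because $u=v=0$ there. The measure $dG'$ is supported on $\{\pm1\}$, where $r=1$ and hence $\psi=0$. So the right-hand side of \eqref{eq_identity} vanishes, that is, $J(G)=\Phi_n(D)J(g)$.

The function $g$ is convex. Indeed, $g'=0$ on $(-1,1)$, while on $(1,\infty)$ the derivative $g'=\zeta g/t$ is positive and continuous, satisfies $t(\log g')'=(1+a)\zeta>0$ before $t_1$, and equals $1/D$ after $t_1$. We also have $g(s)-sg'(s)\geq0$ for $s\neq\pm1$, since $\zeta\leq1$. Consequently
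\[
 \cN_0(\eta,\tau)=\sup_{s\neq\pm1}\Bigl[\bigl(g(s)-sg'(s)\bigr)|\eta|+g'(s)\tau\Bigr]
\]
is convex and positively homogeneous. It equals $|\eta|\,g(\tau/|\eta|)$ for $\eta\neq0$, and $|\tau|/D$ for $\eta=0$. Thus it is a gauge, with $\cN_0\leq\cN\leq D\cN_0$. For every $\theta\in\Sp^{n-2}$ we have $\cN_0(\theta,\cdot)=g$ and $\cN(\theta,\cdot)=G$, and \eqref{eq_slices} gives the required equality.
\end{proof}

\subsection{Manifolds with thin necks}
Producing small eigenvalues by letting a manifold degenerate to a graph is a classical device, see for instance \cite{CdV}. Here is the version that we need.

Fix $M$ and $k\geq1$, and take $k$ disjoint closed coordinate balls. Divide the $i$th one into a smaller concentric ball $M_i$ and a shell $T_i\simeq\Sp^{n-1}\times[0,1]$. Let $M_0$ be the complement of the $k$ large balls, which is connected, and let $T=\bigcup T_i$. Choose a Riemannian metric $h$ on $M$ which is the standard product metric on each $T_i$. Choose also an orthonormal coframe on $\Sp^{n-1}$ which is continuous outside one point. Together with $dt$, it allows us to write the covectors above $T$ as pairs $(\eta,\tau)$.

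Given a gauge $\cN$ on $\R^n$ and numbers $c,\eps>0$, we define a rough co-metric by
\[
 N_\eps[\cN,c]=\begin{cases}\cN(\eta/\eps,\tau)&\text{above }T,\\ c\,|\xi|_h&\text{above }M\smallsetminus T.\end{cases}
\]

\begin{lem}\label{lem_neck}
There is a constant $\gamma>0$, independent of $\cN$ and $c$, such that, whenever $\cN$ is even in $\tau$,
\[
 \lim_{\eps\to0}\ \eps^{1-n}\lambda_k\bigl(N_\eps[\cN,c]\bigr)=\gamma\,c^n\,Q_\cN(e_n).
\]
\end{lem}

We postpone the proof of the lemma and first deduce the optimality of $\Lambda_n(C)$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\cN$ and $\cN_0$ from Proposition \ref{prop_extremal}, with $D=C^2$. The rough co-metrics $N_\eps[C^{-1}\cN,C]$ and $N_\eps[\cN_0,1]$ are reversible, and their ratio lies in $[C^{-1},C]$. By Lemma \ref{lem_neck}, the ratio of their $k$th eigenvalues tends to
\[
 C^n\,\frac{Q_{C^{-1}\cN}(e_n)}{Q_{\cN_0}(e_n)}=C^n\,C^{n-2}\,\Phi_n(C^2)=\Lambda_n(C).
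\]
For each fixed $\eps$, Lemma \ref{lem_approx} provides smooth reversible $C$-bi-Lipschitz pairs whose eigenvalues converge to those of the rough pair. So the supremum is at least $\Lambda_n(C)$. Theorem \ref{thmA} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_neck}]
Since $\cN$ is even in $\tau$, Equation \eqref{eq_linear} shows that $Q_\cN(\eta,\tau)=Q'(\eta)+q\tau^2$, where $q=Q_\cN(e_n)$ and $Q'$ is positive definite. Using \eqref{eq_linear} again, the Rayleigh quotient of $N_\eps=N_\eps[\cN,c]$ is $\mathcal E_\eps/\mathcal D_\eps$, where
\begin{align*}
 \mathcal E_\eps(f)&=\omega_nc^{2-n}\int_{M\smallsetminus T}|df|^2+\eps^{n-1}\int_T\Bigl(q\,(\partial_tf)^2+\eps^{-2}Q'(d_{\Sp}f)\Bigr),\\
 \mathcal D_\eps(f)&=\omega_nc^{-n}\int_{M\smallsetminus T}f^2+\eps^{n-1}V_\cN\int_Tf^2.
\end{align*}
Here $d_\Sp f$ is the differential along the spheres, and all integrals are taken with respect to $v_h$. Let $\gamma>0$ be the maximum on $\R^{k+1}\smallsetminus\{0\}$ of
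\[
 \mathcal R(y)=\frac{n\sum_{i=1}^k(y_i-y_0)^2}{\sum_{i=0}^kv_h(M_i)\,y_i^2},
\]
and let $y^*$ be a point where it is attained.

The continuous functions which equal a constant $y_i$ on each $M_i$, and which are affine functions of $t$ on each neck, form a space of dimension $k+1$. As $\Sp^{n-1}$ has volume $n\omega_n$, their Rayleigh quotient is at most $\eps^{n-1}qc^n\mathcal R(y)$. Hence
\begin{equation}\label{eq_upper}
 \eps^{1-n}\lambda_k(N_\eps)\leq\gamma\,c^nq.
\end{equation}

For the lower bound, take a sequence $\eps\to0$ which realizes the lower limit of $\eps^{1-n}\lambda_k(N_\eps)$. In the span of the first $k+1$ eigenfunctions of $N_\eps$, choose $f_\eps$ with $\int_Mf_\eps^2=1$ whose vector of mean values on $M_0,\dots,M_k$ belongs to the line $\R y^*$. This is possible because it amounts to $k$ linear conditions. We have
\begin{equation}\label{eq_feps}
 \eps^{1-n}\mathcal E_\eps(f_\eps)\leq\eps^{1-n}\lambda_k(N_\eps)\,\mathcal D_\eps(f_\eps),
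\end{equation}
and the right-hand side is bounded, by \eqref{eq_upper}. So $f_\eps$ is bounded in $H^1(M)$, and $\int_{M\smallsetminus T}|df_\eps|^2\to0$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a function $f$ with $\int_Mf^2=1$. This function equals a constant $y_i$ on each $M_i$, and $y\in\R y^*$. Passing to the limit in \eqref{eq_feps}, we get
\begin{equation}\label{eq_limit}
 q\int_T(\partial_tf)^2\leq\Bigl(\liminf_{\eps\to0}\eps^{1-n}\lambda_k(N_\eps)\Bigr)\,\omega_nc^{-n}\sum_{i=0}^kv_h(M_i)\,y_i^2.
\end{equation}
If $y$ were zero, then $f$ would vanish outside $T$ and $\partial_tf$ would vanish on $T$. This would force $f=0$, which is excluded. So $y\neq0$ and $\mathcal R(y)=\gamma$. The traces of $f$ on the two ends of $T_i$ are $y_i$ and $y_0$, so the Cauchy--Schwarz inequality gives
\[
 \int_T(\partial_tf)^2\geq n\omega_n\sum_{i=1}^k(y_i-y_0)^2.
\]
Inserting this in \eqref{eq_limit} shows that the lower limit is at least $\gamma c^nq$.
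\end{proof}

\subsection{Symmetrization can raise the spectrum}
In each fiber, a Finsler metric is the support function of its dual unit ball. So replacing $F$ with $\bar F$ replaces this ball $K$ with $\frac12(K-K)$. For a gauge $\cN$, we write $\bar\cN$ for the gauge of $\frac12(K_\cN-K_\cN)$. This operation is continuous and monotone, it commutes with linear maps, and it fixes Euclidean norms. In particular, $N_j\to N$ implies $\bar N_j\to\bar N$ for rough co-metrics, and the symmetrization of $N_\eps[\cN,1]$ is $N_\eps[\bar\cN,1]$.

\begin{proof}[Proof of Theorem \ref{thmD}]
By Lemmas \ref{lem_neck} and \ref{lem_approx}, it is enough to find a gauge $\cN$ which is even in $\tau$ and satisfies $Q_\cN(e_n)<Q_{\bar\cN}(e_n)$.

If $n\geq3$, take $K_\cN=S\times[-1,1]$, where $S\subset\R^{n-1}$ is a simplex with $0$ in its interior. Then $K_{\bar\cN}=\frac12(S-S)\times[-1,1]$. As $S$ has no center of symmetry, the Brunn--Minkowski inequality for $S$ and $-S$ is strict, and \eqref{eq_boundary} gives
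\[
 Q_\cN(e_n)=2\,|S|<2\,\bigl|\tfrac12(S-S)\bigr|=Q_{\bar\cN}(e_n).
\]

If $n=2$, let $K_\cN$ be the convex body with support function $w(\theta)=1+s(5\cos\theta+\cos3\theta)$, where $s>0$ is small. Its radius of curvature is $w+w''=1-8s\cos3\theta>0$. Since $w$ is even, $\cN$ is even in $\tau$. Since $w(\theta)+w(\theta+\pi)=2$, the body $K_{\bar\cN}$ is the unit disk, and $Q_{\bar\cN}(e_2)=\pi$. By \eqref{eq_boundary},
\[
 Q_\cN(e_2)=\int_0^{2\pi}\frac{(1-8s\cos3\theta)\sin^2\theta}{1+s(5\cos\theta+\cos3\theta)}\,d\theta.
\]
In the expansion in powers of $s$, the constant term is $\pi$, the linear term vanishes, and the coefficient of $s^2$ is
\[
 \int_0^{2\pi}\bigl(25\cos^2\theta+50\cos\theta\cos3\theta+9\cos^23\theta\bigr)\sin^2\theta\,d\theta
 =\frac{25\pi}4-\frac{50\pi}4+\frac{9\pi}2=-\frac{7\pi}4.
\]
Hence $Q_\cN(e_2)<\pi$ for small $s$.
\end{proof}

\end{document}
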